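\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\title{A Short Proof for Balanced Partitions of Triangle-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Clemen and Lidick\'y showed that, for large even $n$, the vertices of a
triangle-free graph of order $n$ can be split into two halves which together span at most
$n^2/16$ edges, and that only $K_{3n/4,n/4}$ attains this bound. Their proof relies on a
computer-assisted flag algebra calculation and on Razborov's bound for sparse halves.

We give a short proof of both statements, valid for every even $n$. It uses only Mantel's
theorem, one random partition and the Cauchy--Schwarz inequality.
\end{abstract}

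\section{Introduction}

Two conjectures of Erd\H{o}s~\cite{Erdos} describe how unevenly the edges of an $n$-vertex
triangle-free graph must be distributed. According to the \emph{Sparse Half Conjecture},
some $\lfloor n/2\rfloor$ vertices span at most $n^2/50$ edges. According to the second
conjecture, deleting at most $n^2/25$ edges suffices to make the graph bipartite.
Razborov~\cite{Razborov} proved the former with $27/1024$ in place of $1/50$, and Balogh,
Clemen and Lidick\'y~\cite{BCLcuts} proved the latter with $1/23.5$ in place of $1/25$.

This note concerns a problem which combines the two. For a graph $G$ and $A\subseteq V(G)$,
let $e(A)$ be the number of edges inside $A$. A partition $V(G)=A\cup B$ is \emph{balanced}
if $|A|=|B|$, and its \emph{class-edges} are the edges inside $A$ or inside $B$. For $G$ of
even order, write
\[
D_2^b(G):=\min\{e(A)+e(B)\ :\ V(G)=A\cup B \text{ is a balanced partition}\}.
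\]
Balogh, Clemen and Lidick\'y~\cite[Theorem~1.1]{BCL} proved the following theorem for
sufficiently large $n$.

\begin{theo}\label{theo:main}
If $n$ is a positive even integer and $G$ is an $n$-vertex triangle-free graph, then
\[
D_2^b(G)\leq\frac{n^2}{16}.
\]
Equality holds if and only if $4$ divides $n$ and $G\cong K_{\frac{3n}{4},\frac{n}{4}}$.
\end{theo}

The proof in~\cite{BCL} has three cases. Graphs with an independent set of size $n/2$ are
handled by Mantel's theorem. Graphs which are close to $n/3$-regular are handled by
Razborov's theorem on sparse halves. For all other graphs, the neighborhood of a vertex is
extended at random to a set of size $n/2$, and the resulting inequalities are passed to a
flag algebra computation.

Several related results have appeared since. Balogh, Buczek, Grzesik and Kuc~\cite{BBGK}
obtained the sharp bound $n^2/9$ for $K_4$-free graphs, again with flag algebras.
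Wu~\cite{Wu} solved the triangle-free problem for the $\ell_p$-norm of $(e(A),e(B))$ when
$2<p<\infty$ and $n$ is large; for $1\leq p\leq 2$ he deduces the answer from the theorem
of~\cite{BCL}. We know of no earlier computer-free proof of Theorem~\ref{theo:main}.

We keep the first case of~\cite{BCL}, with a shorter treatment of equality, and we use the
same random partition. Random extensions of independent sets are a standard tool for local
density problems, see for example Krivelevich~\cite{Krivelevich}, and averaging over the
cuts given by neighborhoods goes back to Erd\H{o}s, Faudree, Pach and Spencer~\cite{EFPS}.
Two observations replace the rest of the original proof. First, if the bound coming from a
vertex $v$ is weighted by $(n-d(v))^2$, where $d(v)$ is the degree of $v$, then the average
over $v$ is estimated by completing two squares. This takes the place of the computation.
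Second, since the random half has a fixed size, it separates the two ends of an edge
slightly more often than independent choices would. This gives a strict inequality even
for $n/3$-regular graphs, where there is no margin of order $n^2$, and so Razborov's
theorem is not needed.

The whole proof is contained in Section~\ref{sec:proof}. The vertex $v$ is found in
Section~\ref{sec:vertex}, and the partition is built from it in Section~\ref{sec:partition}.

\section{Balanced 2-partitions: proof of Theorem~\ref{theo:main}}\label{sec:proof}

Let us first check that the bound is attained. Consider a balanced partition of
$K_{\frac{3n}{4},\frac{n}{4}}$ in which one half contains $t$ vertices of the smaller class.
As $0\leq t\leq n/4$, the number of class-edges is
\[
t\left(\frac n2-t\right)+\left(\frac n4-t\right)\left(\frac n4+t\right)
=\frac{n^2}{16}+2t\left(\frac n4-t\right)\geq\frac{n^2}{16},
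\]
with equality for $t=0$. Hence $D_2^b(K_{\frac{3n}{4},\frac{n}{4}})=n^2/16$.

For the upper bound we distinguish two cases according to the independence number
$\alpha(G)$. The first one is~\cite[Lemma~3.3]{BCL}, which we reprove. It uses Mantel's
theorem~\cite{Mantel}: a triangle-free graph of order $k$ has at most $k^2/4$ edges, and if
it has exactly $k^2/4$ edges, then $k$ is even and the graph is $K_{\frac k2,\frac k2}$.

\begin{lemma}\label{lem:large}
Let $G$ be a triangle-free graph of even order $n$ with $\alpha(G)\geq n/2$. Then
$D_2^b(G)\leq n^2/16$, and equality implies that $4$ divides $n$ and
$G\cong K_{\frac{3n}{4},\frac{n}{4}}$.
\end{lemma}

\begin{proof}
Fix an independent set $I$ of size $n/2$. Mantel's theorem gives
$D_2^b(G)\leq e(V(G)\setminus I)\leq n^2/16$.

Suppose that $D_2^b(G)=n^2/16$. Then $4$ divides $n$ and $G-I\cong K_{\frac n4,\frac n4}$.
A vertex of $I$ with neighbors in both classes of $G-I$ would lie in a triangle. Adding each
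vertex of $I$ to a class in which it has no neighbor, we obtain a partition of $V(G)$ into
independent sets $X$ and $Y$, say with $|X|\geq n/2$. Let $X'$ be any subset of $X$ of size
$|X|-n/2$. Then $X\setminus X'$ is an independent set of size $n/2$ with complement
$X'\cup Y$, so
\[
\frac{n^2}{16}=D_2^b(G)\leq e(X'\cup Y)\leq |X'||Y|
\leq\left(\frac{|X'|+|Y|}{2}\right)^2=\frac{n^2}{16}.
\]
Therefore $|X'|=|Y|=n/4$, and all edges between $X'$ and $Y$ are present. Every vertex of
$X$ belongs to some such $X'$, and thus $G\cong K_{\frac{3n}{4},\frac{n}{4}}$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $G$ be a triangle-free graph of even order $n$ with $\alpha(G)<n/2$. Then
$D_2^b(G)<n^2/16$.
\end{lemma}

Theorem~\ref{theo:main} follows from Lemmas~\ref{lem:large} and~\ref{lem:small}, so it
remains to prove the latter.

\subsection{Choosing a vertex}\label{sec:vertex}

The two lemmas of this subsection hold for all graphs. The first is the well-known fact that
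the least adjacency eigenvalue of a graph with $m$ edges is at least $-\sqrt m$, see for
example~\cite[Lemma~2.6]{XuZhou}. We include the standard argument.

\begin{lemma}\label{lem:quadratic}
If $G$ is a graph with $m$ edges and $x_v$ is a real number for each $v\in V(G)$, then
\[
2\sum_{uv\in E(G)}x_ux_v\geq-\sqrt m\sum_{v\in V(G)}x_v^2 .
\]
\end{lemma}

\begin{proof}
Let $F$ be the set of edges $uv$ with $x_ux_v<0$. Let $Q_+$ and $Q_-$ be the sums of $x_v^2$
over the vertices with $x_v>0$ and with $x_v<0$, respectively. By the Cauchy--Schwarz
inequality,
\[
-\sum_{uv\in E(G)}x_ux_v\leq\sum_{uv\in F}|x_ux_v|
\leq\Big(|F|\sum_{uv\in F}x_u^2x_v^2\Big)^{1/2}
\leq\sqrt{mQ_+Q_-}\leq\sqrt m\cdot\frac{Q_++Q_-}{2}. \qedhere
\]
\end{proof}

For a vertex $v$ with neighborhood $N(v)$, put $s(v):=\sum_{u\in N(v)}d(u)$.

\begin{lemma}\label{lem:vertex}
Every graph $G$ with $n\geq1$ vertices and $m$ edges has a vertex $v$ such that
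\[
f(v):=\left(m-\frac{n^2}{8}\right)(n-d(v))^2+m\,d(v)^2-n\,d(v)s(v)\leq0 .
\]
\end{lemma}

\begin{proof}
We show that $\sum_v f(v)\leq0$. Let $\bar d=2m/n$ be the average degree, and set
$x_v=d(v)-\bar d$ and $Q=\sum_v x_v^2$. Since $\sum_v x_v=0$, we have
\begin{equation}\label{eq:squares}
\sum_v d(v)^2=n\bar d^{\,2}+Q,\qquad
\sum_v(n-d(v))^2=n(n-\bar d)^2+Q,
\end{equation}
and also $\sum_{uv\in E(G)}(x_u+x_v)=\sum_v d(v)x_v=Q$. The last identity and
Lemma~\ref{lem:quadratic} give
\begin{equation}\label{eq:walks}
\sum_v d(v)s(v)=2\sum_{uv\in E(G)}(\bar d+x_u)(\bar d+x_v)
\geq 2m\bar d^{\,2}+2\bar dQ-\sqrt m\,Q .
\end{equation}
Substituting \eqref{eq:squares} and \eqref{eq:walks}, and using $n\bar d=2m$, we get
\begin{align*}
\sum_v f(v)
&\leq n\left[\left(m-\frac{n^2}{8}\right)(n-\bar d)^2-m\bar d^{\,2}\right]
      -\left(2m-n\sqrt m+\frac{n^2}{8}\right)Q\\
&=\frac{n^3}{8}\left[4\bar d(n-2\bar d)-(n-\bar d)^2\right]
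      -2\left(\sqrt m-\frac n4\right)^2Q\\
&=-\frac{n^3}{8}\,(n-3\bar d)^2-2\left(\sqrt m-\frac n4\right)^2Q\ \leq\ 0. \qedhere
\end{align*}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}\label{sec:partition}

Let $m$ be the number of edges of $G$, take a vertex $v$ with $f(v)\leq0$ from
Lemma~\ref{lem:vertex}, and abbreviate $d=d(v)$ and $s=s(v)$. As $G$ is triangle-free,
$N(v)$ is independent, and so $d<n/2$. Exactly $s$ edges join $N(v)$ to
$W:=V(G)\setminus N(v)$, and the other $m-s$ edges lie inside $W$. Moreover $m-s>0$,
because $|W|>n/2>\alpha(G)$.

Choose $A$ uniformly at random among the sets of size $n/2$ which contain $N(v)$, and let
$B=V(G)\setminus A$. A vertex of $W$ lies in $A$ with probability $p$ and in $B$ with
probability $q$, where
\[
p=\frac{n/2-d}{n-d}>0,\qquad q=\frac{n/2}{n-d}>0,\qquad p+q=1,\qquad q-p=\frac{d}{n-d}.
\]
Thus an edge between $N(v)$ and $W$ is a class-edge with probability $p$. An edge inside $W$
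is a class-edge with probability
\[
1-2pq\cdot\frac{|W|}{|W|-1}<1-2pq=p^2+q^2 .
\]
There is at least one edge of the second kind, and hence
\begin{align*}
D_2^b(G)\leq\mathbb E\big[e(A)+e(B)\big]
&<ps+(p^2+q^2)(m-s)=\frac{1+(q-p)^2}{2}\,m-q(q-p)s\\
&=\frac m2+\frac{md^2-nds}{2(n-d)^2}
=\frac{n^2}{16}+\frac{f(v)}{2(n-d)^2}\leq\frac{n^2}{16}.
\end{align*}
This proves Lemma~\ref{lem:small}, and with it Theorem~\ref{theo:main}. \qed

\end{document}
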